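\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Comp}{\operatorname{Comp}}
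\def\<{\langle}
\def\>{\rangle}
\newcommand{\la}{\<\!\<}
\newcommand{\ra}{\>\!\>}
\renewcommand{\phi}{\varphi}

\title[Relative Sylow subgroups and fusion systems]{On relative Sylow subgroups and the realization of fusion systems in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Some saturated fusion systems are exotic: no finite group induces them on a Sylow $p$-subgroup. We show that this obstruction disappears if Sylow's theorem is read relative to the largest normal $p$-subgroup. Every fusion system over a finite $p$-group $S$ is induced by a finite group $G$ whose $p$-subgroups meeting $O_p(G)$ trivially are exactly the conjugates of the subgroups of $S$. Saturation then becomes a local Sylow property of $G$. For a saturated fusion system, $G$ can be chosen so that the subnormal subsystems are realized by a sublattice of its subnormal subgroups, with joins given by generated subgroups. The main tool is a theorem on group extensions with prescribed splitting, which is false for abelian kernels.
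\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Wielandt \cite{Wielandt}, the subnormal subgroups of a finite group form a sublattice of its subgroup lattice. Henke \cite{Join} extended this to a saturated fusion system $\F$. For subnormal subsystems $\E_1$ and $\E_2$, she constructed a smallest saturated subsystem $\la\E_1,\E_2\ra$ in which both are subnormal, and she proved that it is subnormal in $\F$. If $\F$, $\E_1$ and $\E_2$ come from a finite group and two of its subnormal subgroups, then $\la\E_1,\E_2\ra$ comes from the subgroup which these generate \cite[Proposition~4]{Join}. For exotic fusion systems no such finite group exists. This is an instance of a basic question in the subject: how closely can an arbitrary fusion system be modeled by a finite group? For the definitions we refer to \cite[Part~I]{AKO}.

\smallskip

Two kinds of models are well known. Leary and Stancu \cite{LS} and Robinson \cite{Robinson} realize a fusion system over $S$ by a group in which every $p$-subgroup is conjugate into $S$, but their groups are infinite. Park \cite{Park1,Park2} realizes it by a finite group containing $S$, but his groups come with no Sylow theorem for $S$. We construct finite models which do have a Sylow theorem.

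Call a subgroup $P$ of a finite group $G$ \emph{$O_p$-free} if $P\cap O_p(G)=1$. An $O_p$-free $p$-subgroup $S$ is a \emph{relative Sylow $p$-subgroup} of $G$ if every $O_p$-free $p$-subgroup of $G$ is conjugate to a subgroup of $S$. Such subgroups need not exist. If they do, then they are all conjugate, so $\F_S(G)$ is an invariant of $G$. If $O_p(G)=1$, they are the Sylow $p$-subgroups.

\begin{Th}\label{T:Main}
Let $\F$ be a fusion system over a finite $p$-group $S$. Then there is a finite group $G$ having $S$ as a relative Sylow $p$-subgroup such that $\F=\F_S(G)$. Moreover, $G$ can be chosen such that the image of $H^*(G,\Fp)$ in $H^*(S,\Fp)$ is the ring of $\F$-stable elements.
\end{Th}

The fusion systems of finite groups in the usual sense are precisely those for which one can take $O_p(G)=1$. Theorem~\ref{T:Main} does not assume saturation, which corresponds to the validity of the relative Sylow theorem in local subgroups.

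\begin{Th}\label{T:Saturation}
Let $S$ be a relative Sylow $p$-subgroup of a finite group $G$. Then $\F_S(G)$ is saturated if and only if the following conditions hold:
\begin{itemize}
\item[(i)] The index $|N_G(S):SC_G(S)|$ is prime to $p$.
\item[(ii)] If $P\leq S$ and $PC_G(P)\leq H\leq N_G(P)$, then $H$ acts transitively on the maximal members of the set of $p$-subgroups $U$ with $P\leq U\leq H$ and $U\cap O_p(G)=1$.
\end{itemize}
\end{Th}

Thus the saturated fusion systems, exotic ones included, are exactly the fusion systems of the finite groups which have a relative Sylow $p$-subgroup satisfying (i) and (ii). A single such group can be made to carry the whole subnormal structure.

\begin{Th}\label{T:Subnormal}
Let $\F$ be a saturated fusion system over $S$. Then there are a finite group $G$ with relative Sylow $p$-subgroup $S$ and, for every subnormal subsystem $\E$ of $\F$, a subnormal subgroup $G_\E$ of $G$, such that $G_\F=G$ and the following hold:
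\begin{itemize}
\item[(a)] $S\cap G_\E$ is a relative Sylow $p$-subgroup of $G_\E$, and $\E=\F_{S\cap G_\E}(G_\E)$.
\item[(b)] $G_{\E_1}\leq G_{\E_2}$ if and only if $\E_1$ is subnormal in $\E_2$. If $\E_1\unlhd\E_2$, then $G_{\E_1}\unlhd G_{\E_2}$.
\item[(c)] $\<G_{\E_1},G_{\E_2}\>=G_{\la\E_1,\E_2\ra}$, and $G_{\E_1}\cap G_{\E_2}=G_\E$ for some $\E$.
\end{itemize}
\end{Th}

In particular, every join of subnormal subsystems is the fusion system of a join of subnormal subgroups of a finite group.

\smallskip

To prove Theorem~\ref{T:Main}, we start with a finite group inducing $\F$ and pass to an extension in which the unwanted $p$-subgroups do not lift. Such extensions are easy to find; for involutions they were used by Haran and Jarden \cite{HJ}. The difficulty is that the wanted subgroups then acquire several conjugacy classes of lifts, and a further extension of the same kind reproduces the problem. The following result removes this difficulty.

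\begin{Th}\label{T:Groups}
Let $X$ be a finite group, and let $\U$ be a non-empty set of $p$-subgroups of $X$ which is closed under conjugation and under taking subgroups. Then there is an epimorphism $G\rightarrow X$ of finite groups whose kernel $A$ is a $p$-group, such that for every $p$-subgroup $U$ of $X$ the following hold:
\begin{itemize}
\item[(a)] The preimage of $U$ splits over $A$ if and only if $U\in\U$.
\item[(b)] If $U\in\U$, then all complements to $A$ in the preimage of $U$ are conjugate under $A$.
\end{itemize}
\end{Th}

With $A$ abelian this is impossible already for $X$ cyclic of order $p^2$ (Remark~\ref{R:Abelian}). In general, by Chouinard's theorem \cite{Chouinard}, cohomological triviality of a module is detected on elementary abelian subgroups. Theorem~\ref{T:Groups} shows that nothing of the kind holds for non-abelian $p$-groups. We find $A$ by passing to a free pro-$p$ group, where Smith theory is available, and then returning to a finite quotient.

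\smallskip

We point out what is not proved. The argument gives no bound on $|G|$. It does not use the classification of finite simple groups, but neither does it make the classification applicable to exotic systems, since the composition factors of $G$ are not controlled. The proof of Theorem~\ref{T:Subnormal} uses the results of \cite{Join}, and we make no claim about subnormal subgroups of $G$ other than the $G_\E$.

\subsubsection*{Organization of the paper} Theorem~\ref{T:Groups} is the subject of Section~\ref{S:Groups}. Theorems~\ref{T:Main} and \ref{T:Saturation} follow in Section~\ref{S:Fusion}. Section~\ref{S:Background} lists the facts on regular localities which enter the proof of Theorem~\ref{T:Subnormal} in Section~\ref{S:Subnormal}. Groups act from the right, and homomorphisms are applied from the right.

\section{Group-theoretic results}\label{S:Groups}

\subsection{Layered groups}

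Let $U$ be a finite group. A \emph{$U$-group} is a group on which $U$ acts by automorphisms. We call a $U$-group $V$ \emph{layered} if $V$ is a finite $p$-group with a $U$-invariant central series
\[1=V_0\leq V_1\leq\cdots\leq V_l=V\]
whose factors are free $\Fp U$-modules. Direct products of layered $U$-groups are layered.

\begin{lemma}\label{L:Layered}
Let $V$ be a layered $U$-group and $Y\leq U$. Then the following hold:
\begin{itemize}
\item[(a)] All complements to $V$ in $V\rtimes Y$ are conjugate under $V$.
\item[(b)] If $V$ is an invariant normal subgroup of a $U$-group $W$, then $C_W(Y)$ maps onto $C_{W/V}(Y)$.
\item[(c)] If $Y\unlhd U$, then $C_V(Y)$ is a layered $U/Y$-group.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} By induction on $l$, every complement is conjugate into $V_1\rtimes Y$. Now use $H^1(Y,V_1)=0$.

\textbf{(b)} If $Y$ fixes $wV$, then $Y^w$ is a complement to $V$ in $VY$. So $Y^{wv}=Y$ for some $v\in V$, and $[wv,Y]\leq W\cap Y=1$.

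\textbf{(c)} By (b), the factors of the series $(C_{V_i}(Y))_i$ are the modules $C_{V_i/V_{i-1}}(Y)$. These are free over $\Fp[U/Y]$.
\end{proof}

If $U$ is a non-trivial $p$-group and $V$ is a free $\Fp U$-module, then every element of $C_V(U)$ is a trace. Hence it is killed by every $U$-invariant homomorphism $V\rightarrow\Fp$. The point of this section is that non-abelian layered groups behave differently.

\begin{prop}\label{P:Key}
For every finite $p$-group $U$, there are a layered $U$-group $V$ and a $U$-invariant homomorphism $f\colon V\rightarrow\Fp$ which is non-zero on $C_V(U)$.
\end{prop}

\begin{ex}
Let $|U|=p$. Over $\Fp[\epsilon]/(\epsilon^{p+1})$, consider the group $V$ of $p\times p$ matrices
\[1+\sum_{j=1}^p\sum_{i\in\mathbb{Z}/p}a_{ij}\epsilon^jE_{i,i+j}\qquad(a_{ij}\in\Fp),\]
where the $E_{i,k}$ are the matrix units. Let $U$ act by shifting the indices. The filtration by powers of $\epsilon$ shows that $V$ is layered. The determinant is an invariant homomorphism to $1+\Fp\epsilon^p\cong\Fp$, and it takes the value $1+\epsilon^p$ on the fixed element $1+\epsilon\sum_iE_{i,i+1}$.
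\end{ex}

\subsection{The proof of Proposition~\ref{P:Key}}

\textbf{In this subsection, homomorphisms and cohomology of profinite groups are continuous, and modules are discrete $\Fp$-modules.}

\smallskip

We abbreviate $H^n(\Gamma,\Fp)$ by $H^n(\Gamma)$. For a profinite space $Y$, we write $\C(Y,M)$ for the locally constant functions $Y\rightarrow M$, and $\C(Y):=\C(Y,\Fp)$. We use the following standard facts \cite[Chapter~I]{Serre}. A pro-$p$ group $V$ is free if and only if $H^2(V)=0$. In that case $V$ is torsion-free, its cohomology vanishes in degrees greater than $1$ for all modules, and its closed subgroups are free. Cohomology is compatible with inverse limits of groups and with direct limits of modules.

\begin{lemma}\label{L:Standard}
Let $\Gamma$ be a pro-$p$ group and $M$ a $\Gamma$-module.
\begin{itemize}
\item[(a)] If $H^1(\Gamma,M)=0$, then $M\cong\C(\Gamma)\otimes D$ for a trivial module $D$. In particular, $M$ is then free if $\Gamma$ is finite.
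\item[(b)] Let $\Gamma$ act continuously on a profinite space $Y$. If $H^n(\Gamma_y,M)=0$ for all point stabilizers $\Gamma_y$, then $H^n(\Gamma,\C(Y,M))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} A linear projection of $M$ onto $D:=C_M(\Gamma)$ induces a $\Gamma$-map $M\rightarrow\C(\Gamma,D)$ which is bijective on fixed points. Its kernel has no non-zero fixed points. As $H^1(\Gamma,M)=0$, the same is then true for its cokernel. So both are zero.

\textbf{(b)} For an orbit $O$, the module $\C(O,M)$ is the direct limit of the $\C(Y',M)$, where $Y'$ runs over the invariant clopen neighborhoods of $O$. By Shapiro's Lemma, $H^n(\Gamma,\C(O,M))=0$. So a given class vanishes on some invariant clopen neighborhood of each orbit. Finitely many of these cover $Y$, and we can shrink them to a partition of $Y$.
\end{proof}

The next lemma can also be read off from the structure theorem of Scheiderer \cite{Scheiderer} and of Herfort, Ribes and Zalesskii \cite{HRZ} for pro-$p$ groups with a free subgroup of index $p$. We give a direct proof, based on Serre's tensor induction argument (cf. \cite[VIII.3]{Brown}).

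\begin{lemma}\label{L:Smith}
Let a group $Z$ of order $p$ act on a free pro-$p$ group $V$, and suppose that all complements to $V$ in $\Gamma:=V\rtimes Z$ are conjugate. Set $C:=C_V(Z)$. Then the restriction map $H^1(V)\rightarrow H^1(C)$ is surjective, and its kernel is a free $\Fp Z$-module.
\end{lemma}

\begin{proof}
As $V$ is torsion-free, the non-trivial finite subgroups of $\Gamma$ are the conjugates of $Z$. They form a profinite space $\Omega$, which is the coset space of $N_\Gamma(Z)=C\times Z$. Since $\Gamma$ has no subgroup of order $p^2$, the only point of $\Omega$ fixed by $Z$ is $Z$ itself. Set
\[M:=\C(\Omega)/\Fp.\]
As a $Z$-module, $M$ is isomorphic to the module of functions vanishing at the fixed point. This is the union of the modules $\C(Y)$, where $Y$ runs over the $Z$-invariant clopen sets on which $Z$ acts freely. So $M$ is free over $Z$ by Lemma~\ref{L:Standard}, and hence over every finite subgroup of $\Gamma$. We show next that
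\begin{equation}\label{E:Vanish}
H^n(\Gamma,M)=0\mbox{ for all }n>p.
\end{equation}
Set $I^0:=\C(V)$ and $I^1:=I^0/\Fp$. Then $H^1(V,I^1)=H^2(V)=0$, so $I^j\cong\C(V)\otimes D^j$ with trivial $V$-modules $D^0$ and $D^1$. The $p$-th tensor power $J$ of the complex $I^0\rightarrow I^1$ is a resolution of $\Fp$ of length $p$ by modules for the wreath product $V\wr Z$. Its terms have the form $J^i=\C(V^p)\otimes B^i$, where $B^i$ is a module for $Z$, and where $V\wr Z$ acts on $V^p$ by translations and by permuting the coordinates.

Embed $\Gamma$ in $V\wr Z$ in the usual way. Then $V$ lies in the base group and so acts freely on $V^p$. Hence the point stabilizers in $\Gamma$ are finite, and $B^i\otimes M$ is free over each of them. By Lemma~\ref{L:Standard}(b), the modules $J^i\otimes M=\C(V^p,B^i\otimes M)$ have no $\Gamma$-cohomology in positive degrees. As they resolve $M$, this proves \eqref{E:Vanish}.

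\smallskip

By \eqref{E:Vanish} and Shapiro's Lemma, the restriction $H^n(\Gamma)\rightarrow H^n(C\times Z)$ is an isomorphism for $n>p+1$. Since $V$ is free and the extension splits, the Hochschild--Serre spectral sequence reduces to exact sequences
\[0\rightarrow H^n(Z)\rightarrow H^n(\Gamma)\rightarrow H^{n-1}(Z,H^1(V))\rightarrow 0.\]
There are compatible sequences for $C\times Z$. So $H^1(V)\rightarrow H^1(C)$ induces isomorphisms on the cohomology of $Z$ in large degrees. By periodicity, it does so on Tate cohomology in all degrees. As $Z$ acts trivially on $H^1(C)$, we have $\hat H^0(Z,H^1(C))=H^1(C)$, and surjectivity follows. The kernel has then trivial Tate cohomology, so it is free by Lemma~\ref{L:Standard}(a).
\end{proof}

\begin{lemma}\label{L:Extend}
Let a finite $p$-group $U$ act on a free pro-$p$ group $V$, and let $Z\leq Z(U)$ be of order $p$. Suppose that all complements to $V$ in $V\rtimes Z$ are conjugate. If $W$ is a layered $U/Z$-group, then every $U$-equivariant homomorphism $\phi\colon C_V(Z)\rightarrow W$ extends to a $U$-equivariant homomorphism $V\rightarrow W$.
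\end{lemma}

\begin{proof}
Set $C:=C_V(Z)$. We use induction on the length of the series for $W$. Let $L\leq Z(W)$ be its first non-trivial term. By induction, the map $C\rightarrow W/L$ induced by $\phi$ has an equivariant extension $\psi\colon V\rightarrow W/L$. Let $\Psi$ be the set of homomorphisms $V\rightarrow W$ which lift $\psi$ and extend $\phi$.

As $V$ is free, $\psi$ has some lift. On $C$, this lift differs from $\phi$ by a homomorphism $C\rightarrow L$, which extends to $V$ by Lemma~\ref{L:Smith}. Hence $\Psi\neq\emptyset$. The group of homomorphisms $V\rightarrow L$ vanishing on $C$ acts regularly on $\Psi$. This group is $K\otimes L$, where $K$ is the kernel of $H^1(V)\rightarrow H^1(C)$, and $U$ acts compatibly on $\Psi$ and on $K\otimes L$.

Now $K\otimes L$ is a direct sum of copies of $K\otimes\Fp[U/Z]\cong\operatorname{Ind}_Z^U(K)$. So it is a free $\Fp U$-module by Lemma~\ref{L:Smith}. Thus $H^1(U,K\otimes L)=0$, and $U$ has a fixed point on $\Psi$.
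\end{proof}

\begin{lemma}\label{L:Invariant}
Let $U$ be a finite $p$-group. Let $V$ be the limit of an inverse sequence of layered $U$-groups $V(m)$ and equivariant homomorphisms, and suppose that $V$ is a free pro-$p$ group. Then every homomorphism $C_V(U)\rightarrow\Fp$ extends to a $U$-invariant homomorphism $V\rightarrow\Fp$.
\end{lemma}

\begin{proof}
We use induction on $|U|$ and may assume $U\neq 1$. Choose $Z\leq Z(U)$ of order $p$. The group $C:=C_V(Z)$ is free, and it is the limit of the groups $C_{V(m)}(Z)$, which are layered $U/Z$-groups by Lemma~\ref{L:Layered}(c). By induction, the given homomorphism extends to an invariant homomorphism $C\rightarrow\Fp$. For large $m$, the latter is the composite of the projection $C\rightarrow W:=C_{V(m)}(Z)$ with an invariant homomorphism $W\rightarrow\Fp$.

By Lemma~\ref{L:Layered}(a) and compactness, all complements to $V$ in $V\rtimes Z$ are conjugate. So the projection $C\rightarrow W$ extends equivariantly to $V$ by Lemma~\ref{L:Extend}. The assertion follows.
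\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Key}]
Set $V(1):=\Fp U$. Given a layered $U$-group $V(m)$, choose a central extension $\rho\colon E\rightarrow V(m)$ with finite elementary abelian kernel such that inflation kills $H^2(V(m))$. For example, take the fibre product of the extensions given by a basis of $H^2(V(m))$. Set
\[V(m+1):=\{(v,(e_u)_{u\in U})\in V(m)\times E^{|U|}\colon e_u\rho=v^u\mbox{ for all }u\in U\},\]
and let $y\in U$ act by $(v,(e_u)_u)^y:=(v^y,(e_{yu})_u)$. The projection onto $V(m)$ is equivariant, and its kernel is central and a free $\Fp U$-module. So $V(m+1)$ is layered. As the projection factors through $E$, inflation along it kills $H^2(V(m))$.

Hence $V:=\varprojlim V(m)$ satisfies $H^2(V)=0$ and is a free pro-$p$ group. By Lemma~\ref{L:Layered}(b), $C_V(U)$ maps onto $C_{V(1)}(U)\cong\Fp$. By Lemma~\ref{L:Invariant}, this map extends to an invariant homomorphism $V\rightarrow\Fp$. The extension factors through an invariant homomorphism $f\colon V(m)\rightarrow\Fp$ for some $m$, and $f$ is non-zero on $C_{V(m)}(U)$.
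\end{proof}

\subsection{The proof of Theorem~\ref{T:Groups}}

\begin{corollary}\label{C:Cover}
Let $X$ be a finite group and $M$ a finite $\Fp X$-module. Then there are a layered $X$-group $V$ and an equivariant homomorphism $f\colon V\rightarrow M$ such that $C_V(U)f=C_M(U)$ for every $p$-subgroup $U$ of $X$.
\end{corollary}

\begin{proof}
Fix $U$ and $m\in C_M(U)$. By Proposition~\ref{P:Key}, there is a $U$-equivariant homomorphism from a layered $U$-group $V_0$ to $M$ which sends an element of $C_{V_0}(U)$ to $m$. Consider the induced $X$-group, that is, the direct product of $|X:U|$ copies of $V_0$ permuted by $X$, with $U$ acting on the first copy as given. It is layered. As $M$ is abelian, our homomorphism extends to an $X$-equivariant homomorphism on this group. Now take the direct product over all pairs $(U,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Groups}]
Let $\Omega$ be the disjoint union of the coset spaces of the members of $\U$ in $X$. In the permutation module $\Fp\Omega$, let $M$ and $\mathbb{A}$ be the sets of elements with coefficient sum $0$ and $1$ respectively. A $p$-subgroup $U$ of $X$ has a fixed point on $\mathbb{A}$ if and only if it has one on $\Omega$, that is, if and only if $U\in\U$.

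Choose $f\colon V\rightarrow M$ as in Corollary~\ref{C:Cover}. Then $V\rtimes X$ acts on $\mathbb{A}$, where $v\in V$ acts as the translation by $vf$. Fix $a\in\mathbb{A}$, and let $G$ be its stabilizer in $V\rtimes X$. As $f$ is surjective, $V$ is transitive on $\mathbb{A}$. So $G$ maps onto $X$ with kernel $A:=\ker(f)$.

Let $U$ be a $p$-subgroup of $X$. By Lemma~\ref{L:Layered}(a), the complements to $A$ in $G\cap VU$ are the subgroups $U^v$ with $v\in V$ which lie in $G$. Moreover, $U^v\leq G$ if and only if $U$ fixes $av^{-1}$. This proves (a).

Suppose $U^v$ and $U^w$ lie in $G$. Then $av^{-1}$ and $aw^{-1}$ differ by an element of $C_M(U)=C_V(U)f$. So $av^{-1}c=aw^{-1}$ for some $c\in C_V(U)$. Now $v^{-1}cw$ lies in $A$ and conjugates $U^v$ to $U^w$. This proves (b).
\end{proof}

\begin{remark}\label{R:Abelian}
Let $X$ be cyclic of order $p^2$, let $Z<X$ have order $p$, and set $\U:=\{1,Z\}$. Then $A$ cannot be abelian. Otherwise (b) gives $H^1(Z,A)=0$, so all Tate cohomology of $Z$ with coefficients in the finite module $A$ vanishes. Inflation from $X/Z$ to $X$ is then bijective in positive degrees. The periodicity class of $X/Z$ inflates to $p$ times that of $X$, so multiplication by $p$ is bijective on $H^2(X,A)$. Thus $H^2(X,A)=0$, contrary to (a).
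\end{remark}

\section{Realizing fusion systems}\label{S:Fusion}

\subsection{Prescribing transporter sets}

\textbf{In this subsection, $S$ is a $p$-subgroup of a finite group $X$.}

\smallskip

For $P\leq S$ set $N_X(P,S):=\{x\in X\colon P^x\leq S\}$. A \emph{transporter family} $\T$ consists of subsets $\T(P)\subseteq N_X(P,S)$, one for each $P\leq S$, such that
\begin{itemize}
\item $S\subseteq\T(P)\subseteq\T(Q)$ whenever $Q\leq P\leq S$;
\item $x^{-1}\in\T(P^x)$ and $x\T(P^x)\subseteq\T(P)$ whenever $x\in\T(P)$.
\end{itemize}
The following lemma is a variant of Park's construction \cite{Park2}. The method of adding orbits goes back to Broto, Levi and Oliver \cite[Section~5]{BLO}.

\begin{lemma}\label{L:Park}
For every transporter family $\T$, there are a finite group $Y\geq S$ with $O_p(Y)=1$ and a homomorphism $\rho\colon Y\rightarrow X$, which is the identity on $S$, such that $N_Y(P,S)\rho=\T(P)$ for all $P\leq S$.
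\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of right cosets of $S$ in $X$, and let $\lambda_0\in\Lambda$ be the trivial coset. Consider the pairs $(P,\lambda)$, where $P\leq S$ fixes $\lambda\in\Lambda$. Declare $(P,\lambda)$ equivalent to $(P^x,\lambda x)$ for all $x\in\T(P)$. Call $(P,\lambda)$ \emph{good} if it is equivalent to a pair of the form $(Q,\lambda_0)$. If $(P,\lambda)$ is good, then so is $(Q,\lambda)$ for every $Q\leq P$.

For a finite $S$-set $\Sigma$ with an $S$-map $\Sigma\rightarrow\Lambda$, $\omega\mapsto\bar\omega$, let $m(P,\lambda)$ be the number of fixed points of $P$ lying over $\lambda$. We construct $\Sigma$ such that $m$ is constant on equivalence classes and zero on pairs which are not good, and such that $S$ fixes a point $\omega_0$ over $\lambda_0$.

Start with $\Sigma=\{\omega_0\}$, and treat the classes of good pairs $(P,\lambda)$ in order of decreasing $|P|$. Adding a copy of the coset space of $P$ in $S$, with the trivial coset lying over $\lambda$, increases $m$ by a divisor of $|S|$ on the $S$-conjugates of $(P,\lambda)$. Apart from these, it affects only good pairs whose subgroup has smaller order. So after replacing $\Sigma$ by $|S|$ copies of itself, we can make $m$ constant on the current class by adding such orbits. The classes treated earlier remain constant. This gives the required $\Sigma$.

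\smallskip

Set
\[Y:=\{(\sigma,x)\in\Sym(\Sigma)\times X\colon \overline{\omega\sigma}=\bar\omega x\mbox{ for all }\omega\in\Sigma\},\]
and let $\rho$ be the second projection. Embed $S$ in $Y$ via its action on $\Sigma$ and its inclusion in $X$.

Let $y=(\sigma,x)\in N_Y(P,S)$. Then $P$ fixes $\omega_0\sigma^{-1}$, so $(P,\lambda_0x^{-1})$ is good. Thus $\lambda_0x^{-1}x_1=\lambda_0$ for some $x_1\in\T(P)$, and $x\in x_1S\subseteq\T(P)$.

Conversely, let $x\in\T(P)$. Form a second $P$-set over $\Lambda$ by letting $u\in P$ act on $\Sigma$ as $u^x$ and mapping $\omega$ to $\bar\omega x^{-1}$. For each pair $(Q,\lambda)$ with $Q\leq P$, it has $m(Q^x,\lambda x)=m(Q,\lambda)$ fixed points of $Q$ over $\lambda$. A finite set with a group action is determined by its numbers of fixed points. Applying this to the stabilizer of each $\lambda$ in $P$, we see that the two $P$-sets are isomorphic over $\Lambda$. An isomorphism $\sigma$ from the first to the second gives an element $y:=(\sigma,x)\in Y$ with $u^y=u^x$ for all $u\in P$. Hence $N_Y(P,S)\rho=\T(P)$.

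Finally, replace $Y$ by the regular wreath product $C_q\wr Y$ for a prime $q\neq p$. This preserves the last equality and ensures that $O_p(Y)=1$.
\end{proof}

\begin{prop}\label{P:Transporter}
For every transporter family $\T$, there are a finite group $G$ with relative Sylow $p$-subgroup $S$ and a homomorphism $\pi\colon G\rightarrow X$ such that $\pi$ is the identity on $S$, $O_p(G)\leq\ker(\pi)$, and
\[N_G(P,S)\pi=\T(P)\mbox{ for all }P\leq S.\]
\end{prop}

\begin{proof}
Choose $Y$ and $\rho$ as in Lemma~\ref{L:Park}. Apply Theorem~\ref{T:Groups} to $Y$ and to the set of conjugates of subgroups of $S$. The kernel of the resulting map $G\rightarrow Y$ is $A=O_p(G)$, as $O_p(Y)=1$. Identify $S$ with a complement to $A$ in its preimage, and let $\pi$ be the composite $G\rightarrow Y\rightarrow X$.

Let $U$ be an $O_p$-free $p$-subgroup of $G$. By Theorem~\ref{T:Groups}(a), some conjugate of $U$ is a complement to $A$ in $AP$ for some $P\leq S$. By (b), it is conjugate to $P$. So $S$ is a relative Sylow $p$-subgroup. If $g\in G$ lifts $y\in N_Y(P,S)$, then (b) gives $a\in A$ with $P^{ga}\leq S$. Hence $N_G(P,S)$ maps onto $N_Y(P,S)$, and the assertion follows.
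\end{proof}

Note that $g\in N_G(P,S)$ and $g\pi$ induce the same conjugation map $P\rightarrow S$.

\subsection{The proofs of Theorems~\ref{T:Main} and \ref{T:Saturation}}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
As in \cite{LS}, let $\Gamma$ be the multiple HNN extension of $S$ having a stable letter $t_\phi$, with $u^{t_\phi}=u\phi$ for $u\in P$, for each morphism $\phi\colon P\rightarrow S$ in $\F$. Isomorphisms between subgroups of the regular permutation group $S$ are induced by conjugation in $\Sym(S)$. So there is a homomorphism $\Gamma\rightarrow\Sym(S)$ which is injective on $S$.

By the Mayer--Vietoris sequence \cite[VII.9]{Brown}, the image of $H^*(\Gamma)$ in $H^*(S)$ is the ring $R$ of $\F$-stable elements. This ring contains the image of $H^*(\Sym(S))$, over which $H^*(S)$ is a finite module by the Evens--Venkov theorem. So $R$ is finitely generated. As $\Gamma$ is finitely generated and virtually free, $H^*(\Gamma)$ is the direct limit of the cohomology of the finite quotients of $\Gamma$ (cf. \cite[I.2.6]{Serre}). Hence $\Gamma$ has a finite quotient $X$ such that $S$ embeds in $X$ and the image of $H^*(X)$ in $H^*(S)$ is $R$.

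Let $\T(P)$ be the set of $x\in N_X(P,S)$ for which $c_x|_P$ is a morphism in $\F$. This is a transporter family, and every morphism of $\F$ occurs. The group $G$ from Proposition~\ref{P:Transporter} satisfies therefore $\F_S(G)=\F$. The image of $H^*(G)$ in $H^*(S)$ lies in $R$ and contains the image of $H^*(X)$, so it equals $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Saturation}]
Set $\F:=\F_S(G)$. Condition (i) says that $S$ is fully automized.

Suppose $\F$ is saturated. Then (i) holds. Let $P$ and $H$ be as in (ii), and set $K:=\Aut_H(P)$. Replacing $(P,H)$ by a conjugate, we may assume that $P$ is fully $K$-normalized. Let $U$ be an $O_p$-free $p$-subgroup of $G$ with $P\leq U\leq H$, and choose $g\in G$ with $U^g\leq S$. By \cite[Proposition~I.5.2(c)]{AKO}, there is $g'\in G$ such that $(S\cap H^g)^{g'}\leq S$ and $gg'$ induces an element of $K$ on $P$. Then $gg'\in H$ and $U^{gg'}\leq S\cap H$. This proves (ii).

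Assume now (i) and (ii). By Stancu's criterion (see \cite[Section~I.9]{AKO}), it suffices to show that each fully normalized subgroup $P$ is receptive. If $U$ is an $O_p$-free $p$-subgroup of $G$ with $P\unlhd U$, then $U$ is conjugate into $S$, and so $|U|\leq|N_S(P)|$. Hence $N_S(P)$ is one of the maximal members in (ii) for $H:=N_S(P)C_G(P)$. Let $\phi=c_g\colon Q\rightarrow P$ be an isomorphism in $\F$. Then $P\leq(N_\phi)^g\leq H$. By (ii), there is $c\in C_G(P)$ with $(N_\phi)^{gc}\leq N_S(P)$. So conjugation by $gc$ extends $\phi$ to $N_\phi$.
\end{proof}

\section{Some background on regular localities}\label{S:Background}

\textbf{From now on, $\F$ is a saturated fusion system over $S$, and $(\L,\Delta,S)$ is a regular locality over $\F$.}

\smallskip

Regular localities are due to Chermak \cite{Chermak}, and one exists over every saturated fusion system \cite[Lemma~10.4]{Regular}. We follow the notation of \cite[Section~3]{Join}. Thus $\D$ is the domain of the product, and for a word $w$, the subgroup $S_w$ consists of the elements of $S$ which stay in $S$ under successive conjugation by the entries of $w$. Set
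\[T^*:=S\cap F^*(\L),\quad N:=N_\L(T^*),\quad\fC:=\Comp(\L).\]
For $\fc\subseteq\fC$, write $E_\fc$ for the product of the components in $\fc$, and set $\fc':=\fC\setminus\fc$. For $\K\in\fC$, set $B_\K:=N\cap\K$. We need the following facts.

\begin{itemize}
\item[(R1)] $T^*$ is strongly closed, and a word $w$ lies in $\D$ if and only if $S_w\cap T^*\in\Delta$. In particular, words in $\D$ remain in $\D$ if elements of $N$ are appended at either end. Moreover, $N$ is a group with Sylow $p$-subgroup $S$. It acts on $\L$ by conjugation as a group of automorphisms, and it permutes $\fC$ \cite[Section~3]{Join}.

\item[(R2)] $E_\fc$ is a partial subgroup, $N\cap E_\fc=\prod_{\K\in\fc}B_\K$, and $B_\K=N_\K(S\cap\K)$. If $\fc\cap\fd=\emptyset$, then $E_\fc$ and $E_\fd$ centralize each other and $E_{\fc\cup\fd}=E_\fc E_\fd$. For $k\in E_\fc$ and $m\in E_\fd$, we have then $(k,m)\in\D$, $km=mk$ and $S_{km}\cap T^*=S_{(k,m)}\cap T^*$ \cite[Lemmas~3.6 and 3.7]{Join}.

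\item[(R3)] Let $\H$ be a partial subnormal subgroup of $\L$. Then $\fc:=\Comp(\H)$ consists of the components of $\L$ contained in $\H$. The group $H:=N\cap\H$ is subnormal in $N$ and leaves $\fc$ invariant, and $T:=S\cap\H$ is a Sylow $p$-subgroup of $H$. The partial subgroups $\H$ and $E_{\fc'}$ centralize each other. The fusion system $\F_T(\H)$ is generated by the conjugation maps given by the elements of $E_\fc$ and of $H$ \cite[Theorem~3.2, Lemmas~3.1, 3.7 and 4.7]{Join}, \cite[Lemma~3.5, Remark~11.2]{Regular}.

\item[(R4)] The map $\H\mapsto\F_{S\cap\H}(\H)$ is a bijection from the partial subnormal subgroups of $\L$ to the subnormal subsystems of $\F$. Under it, $\H_1\subseteq\H_2$ if and only if the first subsystem is subnormal in the second, and $\H_1\unlhd\H_2$ if and only if it is normal in the second \cite[Theorems~A and F, Proposition~7.1]{CH}.

\item[(R5)] If $\H_1$ and $\H_2$ correspond to $\E_1$ and $\E_2$, then $\H:=\<\H_1,\H_2\>$ is subnormal and corresponds to $\la\E_1,\E_2\ra$. Moreover, $\Comp(\H)=\Comp(\H_1)\cup\Comp(\H_2)$ and $N\cap\H=\<N\cap\H_1,N\cap\H_2\>$ \cite[Theorems~4.8 and 5.4]{Join}.
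\end{itemize}

\section{Realizing subnormal subsystems}\label{S:Subnormal}

\subsection{Replacing components by finite groups}

\begin{lemma}\label{L:X}
There are a finite group $X\geq N$ and a map $E(\L)\rightarrow X$, $e\mapsto\hat e$, with the following properties, where $X_\fc$ denotes the subgroup generated by all $\hat k$ with $k\in\K\in\fc$.
\begin{itemize}
\item[(a)] $X=X_\fC N$, and $\widehat{e^n}=\hat e^{\,n}$ for all $e\in E(\L)$ and $n\in N$.
\item[(b)] If $k\in E_\fc$, $m\in E_\fd$ and $\fc\cap\fd=\emptyset$, then $\hat k\in X_\fc$, $\widehat{km}=\hat k\hat m$ and $[X_\fc,X_\fd]=1$.
\item[(c)] $X_\fc\cap N=E_\fc\cap N$ and $X_\fc N\cap X_\fd N=X_{\fc\cap\fd}N$ for all $\fc,\fd\subseteq\fC$.
\item[(d)] $s^{\hat e}=s^e$ for all $e\in E(\L)$ and $s\in S_e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\K\in\fC$. By (R1), left and right multiplication give commuting free actions of $B_\K$ on $\K$. Set
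\[\Gamma_\K:=\<\,t_k\ (k\in\K)\mid t_bt_k=t_{bk},\ t_kt_b=t_{kb}\ (b\in B_\K,\ k\in\K)\,\>.\]
This is a multiple HNN extension of $B_\K$, with one stable letter for each double coset other than $B_\K$. As in the proof of Theorem~\ref{T:Main}, it has a homomorphism to $\Sym(B_\K)$ which is injective on $B_\K$. Let $Y_\K$ be the quotient of $\Gamma_\K$ by the intersection of the kernels of all homomorphisms to $\Sym(N)$. Then $Y_\K$ is finite and contains $B_\K$.

The rule $t_k\mapsto t_{k^n}$ defines an action of $N$ on the direct product $Y:=\prod_{\K\in\fC}Y_\K$. Let $B:=\prod_\K B_\K\leq Y$, and let $\beta\colon B\rightarrow N$ be the multiplication map. By (R2), $\beta$ is an $N$-equivariant homomorphism, and $b\beta$ acts on $Y$ as conjugation by $b$. Hence $D:=\{b\,(b\beta)^{-1}\colon b\in B\}$ is a normal subgroup of $Y\rtimes N$. Set
\[X:=(Y\rtimes N)/D.\]
Then $N$ embeds in $X$, and $B$ is the set of elements of $Y$ whose image lies in $N$. For $k\in\K$, write $\hat k$ for the image of $t_k\in Y_\K$. Reading off coordinates in $Y$ and using (R2), we obtain (c).

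\smallskip

By (R2), each $e\in E_\fc$ is a product $\prod_{\K\in\fc}k_\K$ with $k_\K\in\K$, and such a product is defined and has the same value for every order of the factors. We set $\hat e:=\prod_\K\hat k_\K$. We show by induction on $|\fc|$ that this is well-defined and that
\begin{equation}\label{E:hat}
\widehat{eb}=\hat e\,b\quad\mbox{for all }e\in E_\fc\mbox{ and }b\in N\cap E_\fc.
\end{equation}
Let $\K\in\fc$ and $\fd:=\fc\setminus\{\K\}$, and suppose $e=mk=m'k'$ with $m,m'\in E_\fd$ and $k,k'\in\K$. By (R2), $P:=S_e\cap T^*$ lies in $S_{(m,k)}$ and in $S_{(m',k')}$. Hence the words $(m'^{-1},m,k,k^{-1})$ and $(m'^{-1},m',k',k^{-1})$ lie in $\D$ via $P^{m'}$. They have the same product, so
\[z:=m'^{-1}m=k'k^{-1}\in E_\fd\cap\K.\]
As $z$ centralizes $\K$, we have $z\in N_\K(S\cap\K)=B_\K$. Now $m=m'z$ and $k'=zk$. By induction, $\hat m\hat k=\hat m'z\hat k=\hat m'\hat k'$. So $\hat e$ is well-defined. For $b\in B_\K$, we have $eb=m(kb)$ and thus $\widehat{eb}=\hat e\,b$. As $\K\in\fc$ was arbitrary, \eqref{E:hat} follows from (R2). Properties (a) and (b) are now immediate.

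\smallskip

For (d), let $s\in S_e$. The word $(e,e^{-1},s,e,s^{-1})$ lies in $\D$ via $S_e$. So $b:=s^es^{-1}$ equals $e^{-1}e^{s^{-1}}$, lies in $S\cap E(\L)$, and satisfies $e^{s^{-1}}=eb$. By (a) and \eqref{E:hat}, we get $s\hat es^{-1}=\hat e\,b$. Hence $s^{\hat e}=bs=s^e$.
\end{proof}

Fix $X$ as in Lemma~\ref{L:X}. If $\H$ is a partial subnormal subgroup of $\L$, and $\fc$ and $H$ are as in (R3), we set
\[X_\H:=X_\fc H.\]
This imitates the description of partial subnormal subgroups in \cite[Section~4]{Join}. By (R3) and Lemma~\ref{L:X}, $X_\H$ is a subgroup of $X$, it centralizes $X_{\fc'}$, and
\begin{equation}\label{E:XH}
X_\H\cap N=H.
\end{equation}

\begin{lemma}\label{L:Lattice}
Let $\H_1$ and $\H_2$ be partial subnormal subgroups of $\L$. Then $X_{\H_1}$ is subnormal in $X$, and
\[\<X_{\H_1},X_{\H_2}\>=X_{\<\H_1,\H_2\>},\qquad X_{\H_1}\cap X_{\H_2}=X_{\H_1\cap\H_2}.\]
If $\H_1\unlhd\H_2$, then $X_{\H_1}\unlhd X_{\H_2}$.
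\end{lemma}

\begin{proof}
Set $\fc_i:=\Comp(\H_i)$ and $H_i:=N\cap\H_i$. The group $X_{\H_1}$ is normal in $X_\fC H_1$, which is subnormal in $X_\fC N=X$. If $\H_1\unlhd\H_2$, then $H_2$ normalizes $H_1$ and $\fc_1$, so $X_{\H_2}$ normalizes $X_{\H_1}$. The formula for the join follows from (R5).

The partial subgroup $\H_1\cap\H_2$ is subnormal, with set of components $\fc_1\cap\fc_2$. By Lemma~\ref{L:X}(c), an element of $X_{\H_1}\cap X_{\H_2}$ has the form $xn$ with $x\in X_{\fc_1\cap\fc_2}$ and $n\in N$. Then $n\in H_1\cap H_2$ by \eqref{E:XH}. This gives the formula for the intersection.
\end{proof}

\subsection{The proof of Theorem~\ref{T:Subnormal}}

Call $g\in X$ \emph{elementary} for $P\leq S$ if either $g\in N$ and $P^g\leq S$, or $g=\hat e^{\,\varepsilon}$ for some $e\in E(\L)$ and $\varepsilon=\pm1$ with $P\leq S_{e^\varepsilon}$. In the second case, $g$ acts on $P$ as $e^\varepsilon$ does, by Lemma~\ref{L:X}(d). Let $\T(P)$ be the set of products $g_1\cdots g_l$ in which each $g_i$ is elementary for $P^{g_1\cdots g_{i-1}}$. Then $\T$ is a transporter family with $\T(1)=X$.

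\begin{lemma}\label{L:Factor}
Let $\H$, $\fc$, $H$ and $T$ be as in (R3), and set $\E:=\F_T(\H)$. If $P\leq T$ and $x\in\T(P)$, then $x=yzn$, where
\[y\in X_\H,\quad c_y|_P\in\Hom_\E(P,T),\quad z\in X_{\fc'},\quad n\in N\quad\mbox{and}\quad T^n\leq S.\]
\end{lemma}

\begin{proof}
We use induction on the number of elementary factors. Suppose $x=yzn$ is as stated, and set $Q:=P^y\leq T$. Then $P^x=Q^n$. Let $g$ be elementary for $Q^n$. We must factorize $xg$.

Assume first that $g\in N$. As $H$ is subnormal in $N$, the group $H\cap S^{(ng)^{-1}}$ is a Sylow $p$-subgroup of $H$, and it contains $Q$. Choose $h\in H$ conjugating it to $T$. Then $xg=(yh)z(h^{-1}ng)$ is a factorization as required.

Assume now that $g=\hat e^{\,\varepsilon}$ and $Q^n\leq S_{e^\varepsilon}$. Write $e^{n^{-1}}=km$ with $k\in E_\fc$ and $m\in E_{\fc'}$. By Lemma~\ref{L:X}(a),(b), we have
\[xg=(y\hat k^{\,\varepsilon})(z\hat m^{\,\varepsilon})n.\]
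So it suffices to show that $k^\varepsilon$ conjugates $Q$ into $T$. Let $q\in Q$. Conjugation by $n^{-1}$ is an automorphism of $\L$, so the conjugate of $q$ by $(km)^\varepsilon=k^\varepsilon m^\varepsilon$ is defined and lies in $S^{n^{-1}}$. By (R1) and (R2), the word $(m^{-\varepsilon},k^{-\varepsilon},q,k^\varepsilon,m^\varepsilon)$ lies in $\D$. As $q^{k^\varepsilon}\in\H$ is centralized by $m^\varepsilon$, it follows that $q^{k^\varepsilon}\in H\cap S^{n^{-1}}$. This $p$-subgroup of $H$ contains $T$ and so equals $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Subnormal}]
Apply Proposition~\ref{P:Transporter} to $\T$, and let $\pi\colon G\rightarrow X$ be the resulting homomorphism. It is surjective as $\T(1)=X$. If $\E$ corresponds to $\H$ as in (R4), let $G_\E$ be the preimage of $X_\H$ under $\pi$. Then $G_\F=G$, and $G_\E$ is subnormal in $G$ by Lemma~\ref{L:Lattice}. As $O_p(G)\leq G_\E$, we have $O_p(G_\E)=O_p(G)$.

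\smallskip

\textbf{(a)} Let $\fc$, $H$ and $T$ be as in (R3). By \eqref{E:XH}, $S\cap G_\E=T$. The morphisms from $P\leq T$ to $T$ in $\F_T(G_\E)$ are the maps $c_x|_P$ with $x\in\T(P)\cap X_\H$. By (R3) and Lemma~\ref{L:X}(d), these include generators of $\E$.

Conversely, let $x\in\T(P)\cap X_\H$, and write $x=yzn$ as in Lemma~\ref{L:Factor}. By Lemma~\ref{L:X}(c) and (R2),
\[n\in X_\fC H\cap N=(N\cap E_{\fc'})H.\]
Write $n=bh$ accordingly. As $z$ and $b$ centralize $T$, we have $T^h\leq S\cap H=T$. So $c_x|_P$ is the composite of $c_y|_P$ with a restriction of $c_h|_T$, and it is a morphism in $\E$. Hence $\F_T(G_\E)=\E$.

Let now $U$ be an $O_p$-free $p$-subgroup of $G_\E$, and choose $g\in G$ with $U^g\leq S$. Write $g\pi=yzn$ as in Lemma~\ref{L:Factor}, applied with $P=1$. Then
\[U^g\leq S\cap(X_\H)^n=S\cap H^n=T^n.\]
The element $z$ is a product of elements $\hat k^{\pm1}$ with $k\in\K\in\fc'$, and each of these is elementary for $T$ and centralizes $T$. So $zn\in\T(T)$, and there is $g_1\in N_G(T,S)$ with $g_1\pi=zn$. Then $T^{g_1}=T^n$. Thus $gg_1^{-1}$ lies in $G_\E$ and conjugates $U$ into $T$. This shows that $T$ is a relative Sylow $p$-subgroup of $G_\E$.

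\smallskip

\textbf{(b),(c)} Part (c) follows from Lemma~\ref{L:Lattice} and (R5). By (a) and (R4), the map $\H\mapsto X_\H$ is injective. As it preserves intersections, $X_{\H_1}\leq X_{\H_2}$ if and only if $\H_1\subseteq\H_2$. So (b) follows from (R4) and Lemma~\ref{L:Lattice}.
\end{proof}

\end{document}
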